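# A topological triplet superconductor at the double resonance of the one-dimensional $t$–$J$ model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Magnetic atoms in a one-dimensional optical lattice realize a $t$–$J$ model that allows double occupancy. Bosonization and numerical simulations indicate that it hosts a topological triplet superconductor. Here we establish this phase analytically at strong coupling, for nearest-neighbour exchange and in the dilute limit. The singlet and triplet two-body channels become resonant together at $J_\perp=2t$, $U=-2t$. In an open region near this point we prove a spin gap of the order of the Fermi energy, string order, edge spins $\pm1/4$ and an exponentially split doublet, with constants independent of the particle number. The Luttinger parameter exceeds one and can be made arbitrarily large. Along one line the dilute gas is exactly solvable below the gap, and its edge states are two Majorana modes per end.

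---

A one-dimensional fluid can combine topology with superconductivity even though it conserves particle number, unlike the Kitaev chain [1]. A spin-gapped triplet phase was found in Hubbard chains with transverse exchange by bosonization and density-matrix renormalization group (DMRG) calculations [2]. Its topological character has been studied in field theory and numerically [3–6]. Bellinato Giacomelli *et al.* [7] derived such a chain for erbium and dysprosium. They identified a topological triplet superconductor (TTS) at attractive onsite interaction, again by bosonization and DMRG, and reported no evidence that its edge states are Majorana fermions. Exact results concern other systems: the $t$–$J_z$ chain [8], fine-tuned ladders [9] and a Thirring model with linear dispersion [10]. Majorana signatures have also been found in number-conserving spinless chains [11]. We know of no proof of the TTS in a chain with only hopping, onsite interaction and transverse exchange.

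In this paper we give such a proof in the dilute limit. We locate a point at which two scattering channels are simultaneously resonant and derive the continuum gas that describes its neighbourhood. We then prove the spin gap and the topological order of that gas, although its charge sector is gapless. Finally, we construct its Majorana operators on a solvable line. No numerical simulation is used.

## Results

### Model and double resonance

We consider $N$ fermions on an open chain of $L$ sites, with density $\bar n=N/L$ and Hamiltonian

$$
H=-t\sum_{x,\sigma}\big(c^\dagger_{x\sigma}c_{x+1,\sigma}+\text{h.c.}\big)+U\sum_x n_{x\uparrow}n_{x\downarrow}
+\sum_x\Big[J_zS^z_xS^z_{x+1}-J_\perp\big(S^+_xS^-_{x+1}+\text{h.c.}\big)\Big].\tag{1}
$$

This is the model of Ref. [7] with the exchange restricted to nearest neighbours, as in the bosonized couplings given there. Magnetic atoms have $J_z\approx0$, but we allow any $|J_z|<8t$.

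At low energy, two adjacent atoms have a contact energy that depends on whether they form a singlet, an $S^z=0$ triplet or a parallel pair:

$$
V_s=2t+J_\perp-\frac{J_z}{4}-\frac{8t^2}{4t+U},\qquad V_t=2t-J_\perp-\frac{J_z}{4},\qquad V_\parallel=2t+\frac{J_z}{4}.\tag{2}
$$

Both $V_s$ and $V_t$ vanish at $J_\perp=2t-J_z/4$, $U=4t^2/J_\perp-4t$. For $J_z=0$ this double resonance lies at $J_\perp=-U=2t$. We tune $J_\perp$ and $U$ close to it by setting

$$
V_s=(\gamma+\kappa)\,t\bar n,\qquad V_t=(\gamma-\kappa)\,t\bar n,\qquad |\kappa|<\gamma.\tag{3}
$$

The line $\kappa=0$ is the hyperbola $J_\perp(4t+U)=4t^2$.

Label the atoms from left to right, with spins $\sigma_i=\pm1$. We call bond $j$ a *wall* if $\sigma_j=\sigma_{j+1}$. We measure lengths in units of $1/\bar n$ and energies in units of $t\bar n^2$. As $L\to\infty$ at fixed $N$, the operator $H+2tN$ converges (see Methods) to a *resonant gas* with quadratic form

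$$
Q(\Psi)=\int_{0<x_1<\dots<x_N<\ell}|\nabla\Psi|^2+\sum_{j=1}^{N-1}\int_{x_j=x_{j+1}}\langle\Psi,(\gamma-\kappa X_j)\Psi\rangle,\qquad \ell=N.\tag{4}
$$

Here $X_j$ exchanges spins $j$ and $j+1$, and face integrals use the measure $\delta(x_{j+1}-x_j)\,d^Nx$. The wavefunction vanishes at $x_1=0$ and at $x_N=\ell$. Components with a wall on bond $j$ also vanish at $x_j=x_{j+1}$.

Equation (4) is an anisotropic relative of the Fermi gases with even- and odd-wave contact interactions in Ref. [12]. The isotropic gas considered there is ferromagnetic or has gapless spin waves. In Eq. (4), only antiparallel neighbours can touch, and this opens a gap.

### Topology and superconductivity near the double resonance

We use the string correlator of Ref. [7], averaged over pairs of sites and normalized to one for perfect order:

$$
\bar O_{\rm S}=-\frac{8}{N(N-1)}\sum_{x<y}\Big\langle S^z_x\,e^{2\pi i\sum_{x<l<y}S^z_l}\,S^z_y\Big\rangle .
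$$

The spin at the left edge is measured with a linear cutoff over $M\le N$ atoms,

$$
S_M=\sum_{i\le M}\Big(1-\frac{i-1/2}{M}\Big)\frac{\sigma_i}{2}.
$$

The Luttinger parameter of the resonant gas is defined by the relation for a Galilean-invariant fluid [13],

$$
K_c=\pi\sqrt{\frac{n}{2\,\mathcal E''(n)}},
$$

where $\mathcal E(n)$ is the energy density in the thermodynamic limit. As in Ref. [7], the criterion for superconductivity is $K_c>1$. The gap scale is

$$
\Delta=\frac p\lambda,\qquad p=\Big(\frac2\gamma+\frac4{\pi^2}\Big)^{-1},\qquad 2\lambda^2(\lambda-\gamma)=p,\quad\lambda>\gamma .\tag{5}
$$

**Theorem 1.** *Fix $\gamma>0$, $0<\epsilon<1$ and $|J_z|<8t$. There are constants $\kappa_0,\alpha,C>0$, depending only on $\gamma$ and $\epsilon$, with the following property. For $|\kappa|\le\kappa_0$, every $N\ge2$ and all sufficiently large $L$, the chain (1) tuned as in Eq. (3) has:*

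1. *A spin gap. Every state with $|S^z_{\rm tot}|\ge1$ lies at least $(1-\epsilon)\Delta\,t\bar n^2$ above the ground state.*
2. *String order. Every ground state has $\bar O_{\rm S}\ge1-\epsilon$.*
3. *Edge spins $\pm1/4$. Every ground state has $\langle|S_M-\sigma_1/4|\rangle\le\epsilon$ for all $M$, and likewise at the right edge.*
4. *A doublet. The two lowest levels differ by at most $Ce^{-\alpha N}t\bar n^2$.*

*Items 1–4 also hold for the resonant gas, uniformly in $N$, and this gas has*

$$
K_c\ge\frac{\pi}{\sqrt{12\gamma}}.\tag{6}
$$

Topological order and superconductivity therefore coexist in an open set of couplings containing the segment $\kappa=0$, $0<\gamma<\pi^2/12$. The table evaluates Eqs. (5) and (6), with $E_F=\pi^2t\bar n^2/4$.

| $\gamma$ | $\Delta$ exceeds | $\Delta\,t\bar n^2/E_F$ exceeds | $K_c$ exceeds |
|---|---|---|---|
| 0.8 | 0.35 | 0.14 | 1.01 |
| 0.5 | 0.31 | 0.12 | 1.28 |
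| 0.2 | 0.21 | 0.08 | 2.02 |

The gap is a fixed fraction of the Fermi energy, whereas at weak coupling it is exponentially small. For $J_z=0$ the region lies at attractive $U$. For $4t<J_z<8t$ the same theorem gives a TTS at repulsive $U$.

### Exact solution and Majorana edge modes

At $\kappa=0$ the resonant gas conserves every $\sigma_i$. The $t$–$J_z$ chain has the same property [8]. Here it emerges at low energy from a cancellation between direct exchange and exchange through doubly occupied sites.

Let $|N,\eta\rangle$ be the ground state with alternating spins and $\sigma_1=\eta$, at fixed box length and coupling. Define

$$
\Lambda|N,\eta\rangle=|N-1,\eta\rangle,\qquad P=(-1)^N,
$$

and let $\tau^{x,y,z}$ be the Pauli matrices acting on $\eta$.

**Theorem 2.** *Let $\kappa=0$. Up to energy $\Delta$ above its ground state, the spectrum of the resonant gas consists of exactly two copies of the spectrum of the hard-wall Lieb–Liniger gas $-\sum_i\partial_i^2+2\gamma\sum_{i<j}\delta(x_i-x_j)$. Between ground states, the fermion fields act as*

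$$
\psi_\uparrow(x)+\psi_\downarrow(x)=\beta_L(x)\Gamma_1+i\beta_R(x)\Gamma_4,\qquad
\psi_\uparrow(x)-\psi_\downarrow(x)=-i\beta_L(x)\Gamma_2+\beta_R(x)\Gamma_3,\tag{7}
$$

*where $(\Gamma_1,\Gamma_2,\Gamma_3,\Gamma_4)=(\Lambda\tau^x,\Lambda\tau^y,\Lambda\tau^z,i\Lambda P)$. Away from the bottom of the particle-number ladder these operators obey*

$$
\{\Gamma_a,\Gamma_b\}=2\delta_{ab}\Lambda^2,\qquad\Gamma_a^\dagger=\Lambda^{-2}\Gamma_a .\tag{8}
$$

*The profiles $\beta_L(x)=\beta_R(\ell-x)$ are positive. The tail $\int_R^\ell\beta_L^2$ decays faster than exponentially in $R$, uniformly in $N$.*

The operator $\Lambda^2$ removes a Cooper pair and commutes with every $\Gamma_a$. Equation (8) is thus the number-conserving form of the Majorana algebra [14]. There are two modes at each end, as the field theories of Refs. [3,10] anticipate. We do not claim that the total weight of $\beta_L$ stays finite as $N\to\infty$.

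The solution also identifies the pairing channel. Let $b(x)$ be the Lieb–Liniger field and $\mathcal N(x)$ the number of atoms to the left of $x$. On alternating sequences,

$$
\psi_\downarrow(x^+)\psi_\uparrow(x)\pm\psi_\uparrow(x^+)\psi_\downarrow(x)=
\begin{cases}b(x)^2&\text{(triplet)},\\ \eta\,(-1)^{\mathcal N(x)}\,b(x)^2&\text{(singlet)},\end{cases}\tag{9}
$$

and the spin density is $\frac\eta2(-1)^{\mathcal N(x)}b^\dagger b$.

The Lieb–Liniger gas is solved by Bethe ansatz [15], and its Luttinger parameter is $K=2K_c$. We quote its standard long-distance exponents [16] without reproving them. They give the following decay laws:

- triplet pairs: $r^{-1/K_c}$;
- spin-density waves: $r^{-K_c}$;
- singlet pairs: $r^{-K_c-1/K_c}$.

Triplet pairing dominates for $K>2$, which corresponds to $\gamma\lesssim3.5$ [17].

## Discussion

We have shown that the model (1) contains a TTS at couplings comparable to the hopping, and we have located it in closed form. Beyond the evidence of Refs. [2,7], we obtain a proof of topological order, an explicit gap bound, an unbounded $K_c$ and the Majorana structure of the edges. Unlike an exact solution, Theorem 1 covers an open set of couplings. Its string and edge observables require only the spin-resolved images proposed in Ref. [7].

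The results have three limitations.

1. The dilute limit is taken before $N\to\infty$. The constants do not depend on $N$, but the required $L$ may. We do not prove the thermodynamic limit at fixed $\bar n$.
2. The width $\kappa_0$ is not optimized. The Majorana identities are proved only for $\kappa=0$.
3. The theorems do not include the $1/r^3$ tail of the exchange. Our proof uses positivity bond by bond, Eq. (10) below, and we have no substitute for it when the tail is present.

The dysprosium TTS point of Ref. [7], $(J_\perp,U)=(1.6,-1.5)\,t$, does lie on our hyperbola, with $\gamma=0.8$ at $\bar n=1/2$. Because of limitations 1 and 3, this agreement is only suggestive.

## Methods

### From the lattice to the resonant gas

Set $t=1$ and $A=2+U/2$. Near the double resonance $A$ stays positive and bounded away from zero.

Write $H+2N$ as a sum over bonds. Each bond receives its hopping, its exchange, and $n+\frac U2n_\uparrow n_\downarrow$ from each of its two sites. The same onsite expression is left over at each end of the chain.

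A bond term conserves the number of atoms on its two sites. For one atom, its form is the squared difference of the two amplitudes. For three or four atoms it is at least $A$ times the squared norm. For two atoms, completing squares gives

$$
V_\parallel|\psi_\parallel|^2+V_t|\psi_t|^2+V_s|\psi_s|^2+A\Big|D_1-\frac{\sqrt2}{A}\psi_s\Big|^2+A\Big|D_2-\frac{\sqrt2}{A}\psi_s\Big|^2,\tag{10}
$$

where $D_{1,2}$ are the amplitudes for double occupancy of either site. Every term is nonnegative.

**Proposition.** *At fixed $N$ and $S^z_{\rm tot}$, the eigenvalues and eigenspaces of $(H+2N)/\bar n^2$ converge to those of $Q$ as $L\to\infty$. The weight of double occupancy in each eigenstate tends to zero.*

*Lower bound.* Take normalized states with energy $O(\bar n^2)$, and let $\psi$ be their part without double occupancy. In the coordinates $y_i=x_i-i$, it is a function on the lattice simplex $0\le y_1\le\dots\le y_N\le L-N$. The energy is at least the sum of:

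- the squared differences of $\psi$ along all edges;
- the contact terms $V_{s,t,\parallel}$ on the faces $y_j=y_{j+1}$;
- $\sum|\psi|^2$ on the two outer faces.

Interpolate $\psi$ linearly on the triangulation obtained by ordering the fractional parts of the $y_i$. Each edge belongs to at most $N!$ simplices of volume $1/N!$. The Dirichlet integral of the interpolant is therefore at most the edge sum. By Jensen's inequality, its face integrals are at most the face sums.

Rescale the box to length $N$. The interpolants are bounded in $H^1$, so a subsequence converges in $L^2$ together with its traces. The singlet and triplet couplings tend to $\gamma\pm\kappa$. The parallel and outer couplings diverge, which enforces the vanishing conditions of Eq. (4). Hence $Q$ of the limit is at most the lower limit of the scaled energies.

No norm is lost. The trace bound shows that the lattice faces carry weight $O(1/L)$. In the interior, the discrete and continuous squared norms differ by at most a constant times the edge sum.

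It remains to treat a configuration with a doubly occupied site $x$. If $x=L$ or site $x+1$ is occupied, its weight is controlled by the energy. Otherwise Eq. (10) controls it by the energy and by configurations with one fewer doubly occupied site and two adjacent atoms. Induction reduces the total to the weight on the faces, which vanishes.

*Upper bound.* Intersections of two faces have codimension two and hence zero capacity. A form core for $Q$ therefore consists of smooth functions that vanish near these intersections, with each component also vanishing near its Dirichlet faces.

Sample such a function on the lattice simplex. Give a single doubly occupied site $x$ the amplitude $\sqrt2\psi_s/A$, evaluated on the bond $(x,x+1)$, and set all other amplitudes to zero. The terms with three or four atoms on a bond vanish. The last two terms of Eq. (10), and the hopping of the other atoms in the presence of a doubly occupied site, contribute $O(L^{-3})$. The remaining terms, divided by $\bar n^2$, converge to $Q$.

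The two bounds, compactness and the min–max principle prove the proposition. ∎

It now suffices to prove items 1–4 for the resonant gas. A smaller $\epsilon$ and a larger $C$ absorb the lattice errors.

### Energy of a wall

From here on, let $|\kappa|\le\gamma/2$ and $\gamma_\pm=\gamma\pm|\kappa|$. Write $r_j=x_{j+1}-x_j$. Let $E(\ell)$ be the lowest energy over all spin sectors, and let $E_0=E(N)$.

On an interval of length $d$, split a function $f$ into its linear interpolant and a part that vanishes at both ends. The triangle and Cauchy–Schwarz inequalities give

$$
\int|f'|^2+\frac{\gamma_-}2\big(|f(0)|^2+|f(d)|^2\big)\ge\omega(d)\int|f|^2,\qquad
\omega(d)=\Big(\frac d{\gamma_-}+\frac{d^2}{\pi^2}\Big)^{-1}.\tag{11}
$$

Apply this to each atom between its neighbours, with $d_i=x_{i+1}-x_{i-1}$, $x_0=0$ and $x_{N+1}=N$. The function $\omega$ is convex and decreasing, and $\sum_id_i\le2N$. Thus $E_0\ge Np_\kappa$, where $p_\kappa=\omega(2)$. Putting each atom in its own unit box gives $E_0\le\pi^2N$.

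Under a dilation by $s$, the kinetic and contact energies scale as $s^{-2}$ and $s^{-1}$. Consequently, for $a\ge0$,

$$
E(N-a)\ge E_0+p_\kappa a,\qquad E(N+a)\ge E_0-2\pi^2a.\tag{12}
$$

Define $\lambda>\gamma_+$ by $2\lambda^2(\lambda-\gamma_+)=p_\kappa$, and put $\Delta_\kappa=p_\kappa/\lambda$. This is continuous in $\kappa$ and equals $\Delta$ at $\kappa=0$.

**Lemma 1.** *If $\Psi$ has walls on all bonds of a set $W$, then $Q(\Psi)\ge(E_0+\Delta_\kappa|W|)\|\Psi\|^2$.*

The proof removes a short interval at each wall and converts the lost length into energy through Eq. (12). Related excluded-length comparisons are used for dilute gases in Ref. [18].

*Proof.* Take $\Psi$ in the core. Set

$$
\phi(r)=1-e^{-\lambda r},\qquad \Phi=\prod_{j\in W}\phi(r_j),\qquad F=\Psi/\Phi .
$$

We have $|\nabla r_j|^2=2$ and $\nabla r_j\cdot\nabla r_{j\pm1}=-1$, while more distant pairs are orthogonal. Integration by parts gives

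$$
\int|\nabla\Psi|^2\ge\int\Phi^2|\nabla F|^2-2\sum_{j\in W}\int\frac{\phi''}{\phi}(r_j)\,|\Psi|^2 .\tag{13}
$$

We have dropped two kinds of terms. These are $2(\phi'/\phi)(r_j)(\phi'/\phi)(r_{j+1})|\Psi|^2$ for adjacent bonds of $W$, and $(\phi'/\phi)(r_j)|\Psi|^2$ on the faces $j\pm1\notin W$. Both are nonnegative.

Given numbers $a_j>0$ for $j\in W$, restrict $F$ to the region $r_j\ge a_j$. For each $j\in W$, shift all atoms to the right of bond $j$ leftward by $a_j$ and reverse their spins. The result $F_a$ is admissible in a box of length $N-\sum_ja_j$. Indeed, the bonds in $W$ are now antiparallel, and the conditions and contact terms on all other bonds are unchanged. Each new contact costs at most $\gamma_+|F|^2$. By Eq. (12),

$$
Q(F_a)\ge\Big(E_0+p_\kappa\sum_ja_j\Big)\|F_a\|^2 .
$$

Integrate this inequality against $\prod_jw(a_j)\,da_j$, where $w=(\phi^2)'$. The weight $\Phi^2$ is recovered, and each new contact contributes at most $2\gamma_+\int(\phi'/\phi)|\Psi|^2$. Combining with Eq. (13),

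$$
Q(\Psi)\ge\int\Big[E_0+\sum_{j\in W}G(r_j)\Big]|\Psi|^2,\qquad
G(r)=\frac{p_\kappa}{\phi^2}\int_0^ra\,w(a)\,da-2\,\frac{\phi''+\gamma_+\phi'}{\phi}.
$$

In terms of $v=\phi(r)\in(0,1)$,

$$
\frac{G}{\Delta_\kappa}=\sum_{k\ge1}\frac{2v^k}{k(k+2)}+\frac1v-1 .
$$

Bound the first three terms of the series by their tangent at $v=5/6$. This shows that the series is at least $\frac{49}{36}v-\frac13$. Since $\frac{49}{36}v+\frac1v\ge\frac73$, we obtain $G\ge\Delta_\kappa$. ∎

### Local bound on contacts

Let $B_j(\Psi)=\int_{r_j=0}|\Psi|^2$. The next estimate is proportional to the number of selected bonds and does not involve $N$.

**Lemma 2.** *There is a constant $C_1$, depending only on $\gamma$, such that for every set $S$ of bonds,*

$$
Q(\Psi)-\frac{\gamma_-}4\sum_{j\in S}B_j(\Psi)\ge(E_0-C_1|S|)\,\|\Psi\|^2 .
$$

*Proof.* Choose a smooth real function $\chi$ supported in $[-1,1]$, with $\int\chi^2=1$. Multiply $\Psi$ by $\prod_{j\in S}\chi(x_j-y_j)$ and integrate the form over the $y_j$. This preserves the norm and the contact terms, and adds $|S|\,\|\chi'\|^2\|\Psi\|^2$ to the energy. We may therefore assume $|x_j-y_j|\le1$ for $j\in S$.

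Let $Y=\bigcup_j[y_j-1,y_j+1]$ and $g(x)=e^{-\operatorname{dist}(x,Y)}$. Then $|g'|\le g\le1$ and $\int g\le4|S|$. Stretch space by the factor $\mu=1+g$:

$$
\tilde x=\int_0^x\mu,\qquad\tilde\Psi(\tilde x_1,\dots,\tilde x_N)=\Psi(x_1,\dots,x_N)\prod_i\mu(x_i)^{-1/2}.
$$

This preserves the norm and divides each contact term by $\mu$. For the kinetic term, Young's inequality gives

$$
\mu^{-2}\Big|\partial_i\Psi-\frac{\mu'}{2\mu}\Psi\Big|^2\le\mu^{-1}|\partial_i\Psi|^2+\frac g4|\Psi|^2 .
$$

Let $Q_g$ be the form $Q$ with each term weighted by $g$ at the position of its atom or contact. Let $\mathcal G=\int\sum_ig(x_i)|\Psi|^2$. Since $\mu^{-1}\le1-g/2$, Eq. (12) yields

$$
(E_0-8\pi^2|S|)\|\Psi\|^2\le Q(\tilde\Psi)\le Q(\Psi)-\tfrac12Q_g(\Psi)+\tfrac14\mathcal G.\tag{14}
$$

Choose $d_0\le1$ such that $\omega(d_0)\ge e$. If $d_i\le d_0$, then $g$ varies by at most a factor $e$ between the neighbours of atom $i$. By Eq. (11), that atom's share of $Q_g$ dominates its term in $\mathcal G$.

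Every other atom borders a gap longer than $d_0/2$, and the integral of $g$ over that gap is at least $d_0\,g(x_i)/(2e)$. Each gap is used at most twice. Therefore

$$
\mathcal G\le Q_g(\Psi)+\frac{16e}{d_0}|S|\,\|\Psi\|^2 .
$$

Finally, $Q_g\ge\gamma_-\sum_{j\in S}B_j$, because $g=1$ on $Y$. Inserting both estimates in Eq. (14) proves the lemma. ∎

### Contour analysis

At $\kappa=0$, Lemma 1 shows that the ground states have alternating spins, and items 1–4 follow at once. The unitary $\prod_{i\ \rm even}\sigma_i$ reverses the sign of $\kappa$, so we may take $\kappa>0$.

We use a space-time Peierls argument in the tradition of Ref. [19]. Lemmas 1 and 2 supply the contour weights, so no spectral gap is assumed.

**Spin histories.** Fix a magnetization sector with lowest energy $E$, and let $\hat Q$ be the operator of the form (4). The exchange term is infinitesimally form bounded, so the Dyson series of $e^{-\tau\hat Q}$ in $\kappa$ converges. Every term is positivity preserving, and exchanges connect all sequences in the sector. The ground state $\Psi_0$ of the sector is thus unique and positive.

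Inserting the series into $e^{\tau E}\langle\Psi_0,e^{-\tau\hat Q}\Psi_0\rangle=1$ defines a stationary probability measure on histories of the spin sequence. Each event in a history exchanges two antiparallel neighbours. We call it a *flip*.

Divide time into layers of duration $T$. A *cell* is one bond in one layer. It is *bad* if the bond flips during the layer or is a wall throughout the layer. We claim that any set $\mathcal A$ of cells within $m$ consecutive layers satisfies

$$
\Pr(\text{all cells of }\mathcal A\text{ are bad})\le e^{mT(E-E_0)}q^{|\mathcal A|},\qquad
q=\frac{e^{\theta C_1T}}{z}+e^{-(1-\theta)\Delta_\kappa T},\tag{15}
$$

where $0<\theta<1$ and $z=1+\theta\gamma_-/(4\kappa)$.

To prove this, specify which alternative makes each cell bad. In a given layer, let $S$ be the bonds required to flip and $W$ the bonds required to be walls. Bound the indicator of at least one flip by $z^{(\text{number of flips})-1}$.

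The sum over histories in that layer is then $z^{-|S|}$ times a semigroup. Its form is restricted to sequences with walls on $W$, and has $\kappa$ replaced by $z\kappa$ on $S$. By Lemmas 1 and 2, this form is bounded below by

$$
(1-\theta)Q+\theta\Big[Q-\frac{\gamma_-}4\sum_{j\in S}B_j\Big]\ge E_0+(1-\theta)\Delta_\kappa|W|-\theta C_1|S| .
$$

Multiplying the operator norms over the layers and summing over the alternatives gives Eq. (15).

Choose $\theta=\epsilon/4$, then $T$ large, and then $\kappa_0$ small. In this way

$$
q\le2e^{-(1-\epsilon/2)\Delta T},\tag{16}
$$

and $q$ is as small as we wish. These choices can be made locally uniformly in $\gamma$.

**Contours.** In the strip $[0,N]\times\mathbb R$, let spin $i$ occupy the interval $(i-1,i)$. Draw a wall on bond $j$ as a vertical line at position $j$. Draw a flip on bond $j$ as a horizontal segment from $j-1$ to $j+1$. A flip toggles exactly the walls on bonds $j\pm1$. The lines therefore form disjoint simple curves, called contours, which can end only on the sides of the strip.

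As in the height description of hidden order [20], define

$$
f_i=\sigma_1+\dots+\sigma_{i-1}+\sigma_i/2 .
$$

This function is constant between contours and changes by $\pm1$ across each of them.

Call two cells adjacent if their bonds differ by at most two and their layers by at most one. Each cell has at most 14 neighbours. The cells in which a contour flips, or which it crosses vertically, are bad and form a connected set. Every point of the contour lies within horizontal distance one of such a cell in the same layer.

**Spin gap.** We have $f_1=\pm\frac12$ and $f_N=2S^z_{\rm tot}\pm\frac12$. If $|S^z_{\rm tot}|\ge1$, these cannot be equal, so no region between contours touches both sides of the strip.

By planar duality, every window of $m$ layers is then crossed by a contour from bottom to top. The window thus contains a self-avoiding chain of $m$ bad cells starting in its first layer. Equation (15) gives

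$$
1\le N(14q)^m\,e^{mT(E-E_0)} .
$$

Letting $m\to\infty$ and using Eq. (16),

$$
E-E_0\ge(1-\epsilon/2)\Delta-\frac{\ln28}{T}.
$$

For large $T$ this proves item 1. It also shows that $E=E_0$ in the sectors with $|S^z_{\rm tot}|\le\frac12$, to which we now restrict.

**String order and edge spin.** Measure time in units of $T$ and distances in the maximum norm. Counting chains of bad cells shows that a contour of diameter at least $d$ meets a given cell with probability at most

$$
u(d)=C_2(14q)^{\max(1,\,d/4-2)},
$$

where $C_2$ is an absolute constant. In particular, all contours are finite almost surely, and $\sum_du(d)=O(q)$.

At time zero, $|f_i-f_j|$ is at most the number of contours separating spins $i<j$. Such a contour crosses time zero at some position $k$ with $i\le k<j$. It either surrounds one of the two spins or reaches a side of the strip. In both cases its diameter is at least $\min(k-i+1,\,j-k)$. Hence

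$$
\langle|f_i-f_j|\rangle\le2\sum_du(d)=O(q),\tag{17}
$$

uniformly in $i$, $j$ and $N$.

The staggered spin is $(-1)^{i+1}\sigma_i=(-1)^{f_i-1/2}$. Without double occupancy, $\bar O_{\rm S}$ is exactly the average of $(-1)^{i+j}\langle\sigma_i\sigma_j\rangle$ over pairs. Moreover, $S_M=\frac1{2M}\sum_{i\le M}f_i$ and $f_1=\sigma_1/2$. Equation (17) therefore proves items 2 and 3. The right edge follows by reflection.

**Doublet.** For odd $N$, spin reversal makes the degeneracy exact. For even $N$, suppose that $\sigma_1$ differs at times $0$ and $mT$. Some contour then has exactly one end on the left side between these times. Its other end lies on the right side, or on the left side outside this time interval. The probability of this event is at most

$$
m\,u(N)+2\sum_du(d).
$$

For small $q$ and $m=\lfloor1/(8u(N))\rfloor$, it is at most $1/4$.

The state $\Psi_0$ is invariant under spin reversal, so $\sigma_1\Psi_0$ is orthogonal to it. If $E_1$ is the next level, then

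$$
\tfrac12\le\langle\sigma_1\Psi_0,e^{-mT(\hat Q-E_0)}\sigma_1\Psi_0\rangle\le e^{-mT(E_1-E_0)} .
$$

Since $m$ grows exponentially with $N$, item 4 follows.

### Luttinger parameter

Placing boxes side by side shows that the ground-state energy is subadditive. Thus $\mathcal E(n)$ exists and is convex. By scaling, $\mathcal E(n)=n^3h(1/n)$, where $h(s)$ is the energy per atom at unit density with couplings $(s\gamma,s\kappa)$.

The function $h$ is concave, because it is a limit of infima of affine functions of $s$. It is nondecreasing, because the contact terms are nonnegative. In the sense of distributions,

$$
\mathcal E''=6nh-4h'+h''/n\le6nh .
$$

Take an alternating spin sequence times a product of identical, nearly constant orbitals. Each $X_j$ has zero expectation in this state, and the state gives $h(s)\le s\gamma$. Therefore $\mathcal E''\le6\gamma$, which is Eq. (6) at $n=1$. This completes the proof of Theorem 1. ∎

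### Edge operators

At $\kappa=0$, the form (4) restricted to either alternating sequence is the Lieb–Liniger form on the ordered sector. By Lemma 1, every other sequence lies at least $\Delta$ higher. This proves the spectral statement of Theorem 2.

The field $\psi_\sigma(x)$ removes an atom with the sign $(-1)^{\mathcal N(x)}$. Removing an interior atom from an alternating sequence creates a wall. Only the first and last atoms therefore contribute between ground states.

Removing the first atom requires $\sigma=\eta$ and reverses $\eta$. Removing the last requires $\sigma=-P\eta$, preserves $\eta$, and carries the sign $-P$. Hence

$$
\psi_\sigma(x)=\beta_L(x)\,\Lambda\,|{-\sigma}\rangle\langle\sigma|+\tfrac12\beta_R(x)\,\Lambda\,(\sigma\tau^z-P).
$$

Here

$$
\beta_L(x)=\int_{x<x_2<\dots<x_N}\varphi_{N-1}(x_2,\dots,x_N)\,\varphi_N(x,x_2,\dots,x_N),
$$

and $\varphi_N$ is the positive, normalized bosonic ground state on the ordered sector. The sum and difference over $\sigma$ give Eq. (7). Equation (8) follows from $\Lambda P=-P\Lambda$. When two adjacent atoms are removed, their fermionic signs cancel and the sequence remains alternating, which gives Eq. (9).

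By Cauchy–Schwarz, $\int_R^\ell\beta_L^2\le\Pr(x_1>R)$. Let $\chi(x_1)$ rise linearly from zero at $R$ to one at $R+1$. The ground-state equation gives

$$
Q(\chi\varphi_N)=E_0\|\chi\varphi_N\|^2+\|\chi'\varphi_N\|^2 .
$$

The function $\chi\varphi_N$ is admissible in a box shortened by $R$. Equation (12) then implies

$$
\Pr(x_1>R+1)\le\frac{\Pr(x_1>R)}{pR}.
$$

Iteration proves the stated localization and completes the proof of Theorem 2. ∎
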